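\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Unique roots and incommensurable lattices]{Unique roots and
  lattices in Baumslag--Solitar complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forester proved that the automorphism group of the Baumslag--Solitar
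complex $X_{k,kn}$ has abstractly incommensurable uniform lattices
whenever $\gcd(k,n)\neq 1$. We give a short proof for the same
lattices, based on Britton's lemma: a commensuration would carry an
element with only one $n$th root to an element with at least two. The
method also recovers Forester's other examples.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k,n>1$. The Baumslag--Solitar group
\[ B \ = \ BS(k,kn) \ = \ \langle\, \alpha,\tau \mid
   \tau\alpha^k\tau^{-1}=\alpha^{kn} \,\rangle \]
acts freely and cocompactly on a locally finite $2$--complex
$X_{k,kn}$, and so is a uniform lattice in $\Aut(X_{k,kn})$. One may
ask whether any two uniform lattices in this group are
\emph{abstractly commensurable}, that is, have isomorphic subgroups of
finite index.

The corresponding question has a positive answer for trees \cite{BK}
and a negative one for products of trees \cite{BM,Wise}. Forester
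discovered that $X_{k,kn}$ often behaves like a product in this
respect. Our purpose is to give a short proof of his main result
\cite[Theorem 1.1]{Forester}.

\begin{theorem}[Forester]\label{main1}
Suppose $\gcd(k,n)\neq 1$. Then there are two torsion-free uniform
lattices $G_1,G_2<\Aut(X_{k,kn})$ which are abstractly
incommensurable.
\end{theorem}

The same lemmas yield his second result \cite[Theorem 1.2]{Forester}.

\begin{theorem}[Forester]\label{main2}
Such a pair of lattices also exists when $n$ has a divisor $p$ with
$1<p<\min(k,n)$, and when $n$ divides $k-1$.
\end{theorem}

The original proofs use an invariant called the depth profile, which
is a set of indices $[V:V\cap V^g]$ taken up to an equivalence
relation. To compute it, Forester constructs a finite index subgroup
by a branched covering of labeled graphs, simplifies it by collapse
and slide moves, and finds the indices of all unimodular segments in
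its Bass--Serre tree. Verma \cite{Verma} went on to determine exactly
which complexes $X_{m,n}$ admit incommensurable torsion-free lattices,
a more general result that we do not reprove. That work uses the depth
profile and an extension of an invariant of Casals-Ruiz, Kazachkov and
Zakharov \cite{CRKZ}; see the account in \cite{Tao}. For $k=n=2$,
Dergacheva and Klyachko \cite{DK} gave a short treatment which quotes
from \cite{CRKZ} that $BS(2,4)$ and $BS(4,16)$ are incommensurable.

\subsection*{Methods}
We keep Forester's lattices, so $G_1$ has index two in $B$, but we
follow a single element instead of computing an invariant. Every
finite index subgroup of $G_2$ contains an element $y\neq1$ which is
conjugate there to a proper power of itself and is the only $n$th root
of $y^n$. Small enough normal subgroups of finite index in $B$ contain
no such element. Each of these facts takes one application of
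Britton's lemma; see Sections \ref{rootsec} and \ref{mainsec}. That
$G_2$ is a lattice is shown in Section \ref{complexsec}, by exhibiting
a common cover of two finite complexes. Sections
\ref{furthersec}--\ref{questionsec} are not needed for Theorem
\ref{main1}.

The arithmetic that makes the root unique is also responsible for the
gaps in Forester's depth profile of $G_2$. The two roots in $B$ and
the argument about orders in finite quotients are the classical
ingredients in proofs that Baumslag--Solitar groups are not residually
finite; see Meskin \cite{Meskin}. The subgroup $B_0$ below appears in
\cite{CRKZ,Forester}, and for $k=n=2$ our presentation of $G_2$
appears in \cite{DK}. Uniqueness of roots, as a property of a whole
group, was used to study abstract commensurators in \cite{BB}.

\section{Preliminaries}

\subsection{Lattices}
Let $X$ be a connected, locally finite CW complex. The group $\Aut(X)$
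consists of the permutations of cells induced by cell-preserving
homeomorphisms, with the topology of pointwise convergence. The
stabilizer $U$ of a vertex is compact and open. If $X$ is the
universal cover of a finite complex, then the deck group $G$ meets $U$
trivially and $\Aut(X)$ is a finite union of double cosets $GgU$. Thus
$G$ is discrete and cocompact, that is, a \emph{uniform lattice}.

\subsection{HNN extensions of $\Z$}
Consider a group
\[ \langle\, a,t_1,\dotsc,t_m \mid t_ia^{p_i}t_i^{-1}=a^{q_i}
   \,\rangle, \qquad p_i,q_i\geq 1. \]
The element $a$ has infinite order. We use two more standard facts;
see \cite[IV.2]{LS} and \cite[I.5.2, I.6.4]{Serre}.

First, a \emph{pinch} in a word is a subword $t_ia^jt_i^{-1}$ with
$p_i\mid j$, or $t_i^{-1}a^jt_i$ with $q_i\mid j$. Every element is
represented by a word with no pinch. \emph{Britton's lemma} says that
such a word, if it involves some $t_i^{\pm1}$, does not represent an
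element of $\langle a\rangle$.

Second, call an element \emph{elliptic} if it is conjugate into
$\langle a\rangle$. Translation length in the Bass--Serre tree is
invariant under conjugation, satisfies $\|g^j\|=j\|g\|$ for $j\geq1$,
and vanishes exactly on the elliptic elements. Hence a root of an
elliptic element is elliptic, and so is any $g$ that is conjugate to
$g^j$ for some $j>1$. In particular the group is torsion-free.

\section{The $2$--complexes $X_{k,kn}$ and $Y(\sigma,\rho)$}
\label{complexsec}

By definition \cite[Section 4]{Forester}, $X_{k,kn}$ is the universal
cover of the presentation complex $Z$ of
\[ \langle\, a,\ t_i \mid t_i\,a\,t_{i+1}^{-1}=a^n \quad
   (i\in\Z/k\Z) \,\rangle. \]
The relations say that $t_i=a^{-in}t_0a^i$ for $0<i<k$ and that
$t_0a^kt_0^{-1}=a^{kn}$. Thus $\pi_1(Z)\cong B$.

Given permutations $\sigma,\rho$ of $\Z/k\Z$, define a complex
$Y(\sigma,\rho)$ as follows. It has two vertices $v,u$, a loop $a$ at
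$v$, and a loop $b$ at $u$. For each $i\in\Z/k\Z$ it has an edge $s_i$
from $v$ to $u$, an edge $t_i$ from $u$ to $v$, and two $2$--cells,
attached along
\[ s_i\,b\,s_{\sigma(i)}^{-1}\,a^{-n} \qquad\text{and}\qquad
   t_i\,a\,t_{\rho(i)}^{-1}\,b^{-n}. \]
If $\gamma$ is the cycle $i\mapsto i+1$, then $Y(\gamma,\gamma)$ is a
double cover of $Z$.

\begin{proposition}\label{cover}
The universal cover of every $Y(\sigma,\rho)$ is isomorphic to
$X_{k,kn}$.
\end{proposition}

\begin{proof}
Erasing subscripts maps $Y(\sigma,\rho)$ onto a complex $P$ with four
edges $a,b,s,t$ and two $2$--cells. This is a graph of spaces made of
two circles and two annuli, so its universal cover $\widetilde P$ is
made of lines and strips \cite{SW}. Each strip is a bi-infinite row of
$2$--cells $D^j$ ($j\in\Z$), where $D^j$ runs from a transverse edge
$E^j$ to the next one $E^{j+1}$, in the direction of $a$ and $b$.

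Pull back $\widetilde P\to P$ to a covering
$\widehat Y\to Y(\sigma,\rho)$. Then $\widehat Y$ has the same lines
as $\widetilde P$, and has $k$ copies $E^j_i$, $D^j_i$ of each $E^j$,
$D^j$. Over a $t$--strip, $D^j_i$ runs from $E^j_i$ to
$E^{j+1}_{\rho(i)}$. So for each $i$ the cells $E^j_{\rho^j(i)}$,
$D^j_{\rho^j(i)}$ ($j\in\Z$) form a copy of that strip. The same holds
over an $s$--strip, with $\sigma$ in place of $\rho$.

Hence $\widehat Y$ is $\widetilde P$ with each strip replaced by $k$
copies, all attached to the lines just as the original was. This
complex is connected and does not depend on $\sigma$ or $\rho$. It
therefore covers both $Y(\sigma,\rho)$ and $Y(\gamma,\gamma)$, and the
latter covers $Z$.
\end{proof}

\begin{corollary}\label{lattices}
If $k=d_1+\dotsb+d_l$ with each $d_h\geq1$, then the group
\[ G(d_1,\dotsc,d_l) = \langle\, a, s_1,\dotsc,s_{k-1},
   t_1,\dotsc,t_l \mid s_ia^ns_i^{-1}=a^n, \
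   t_ha^{d_h}t_h^{-1}=a^{d_hn^2} \,\rangle \]
is a torsion-free uniform lattice in $\Aut(X_{k,kn})$.
\end{corollary}

\begin{proof}
It is the fundamental group of $Y(\id,\rho)$, where $\rho$ has cycles
of lengths $d_1,\dotsc,d_l$. Indeed, contracting the edge $s_0$ gives
$b=a^n$ and $s_ia^ns_i^{-1}=a^n$. Along a cycle of length $d$ we
eliminate all the $t_i$ but one, as we did for $Z$, and are left with
$t_ia^dt_i^{-1}=b^{dn}=a^{dn^2}$.
\end{proof}

\section{An obstruction to commensurability}\label{rootsec}

We begin with a source of unique roots.

\begin{lemma}\label{root}
Let $d,e,N,q\geq1$ and $m\geq0$, and let
\[ G \ = \ \langle\, a,t,s_1,\dotsc,s_m \mid ta^dt^{-1}=a^{dN}, \
   s_ia^es_i^{-1}=a^e \,\rangle. \]
If $j$ is a multiple of both $d$ and $e$, and $dN\nmid jq$, then $a^j$
is the only $q$th root of $a^{jq}$ in $G$.
\end{lemma}

\begin{proof}
Suppose $y^q=a^{jq}$. Then $y$ is elliptic, so
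$gyg^{-1}\in\langle a\rangle$ for some word $g$ with no pinch.
Conjugate $a^j$ by the letters of $g$ one at a time, starting from the
right. We claim that every element obtained has the form $a^{jN^h}$
with $h\geq0$.

Indeed, the letters $a^{\pm1}$ and $s_i^{\pm1}$ commute with such an
element, $t$ raises $h$ by one, and $t^{-1}$ lowers $h$ by one if
$h>0$. Suppose we meet $t^{-1}$ when $h=0$, so that $g=wt^{-1}w'$ with
$w'$ commuting with $a^j$. Then
\[ (gyg^{-1})^q \ = \ ga^{jq}g^{-1} \ = \ w\,t^{-1}a^{jq}\,t\,w^{-1}. \]
The left side lies in $\langle a\rangle$, while the word on the right
has no pinch because $dN\nmid jq$. This contradicts Britton's lemma
and proves the claim.

Thus $ga^jg^{-1}$ and $gyg^{-1}$ both lie in
$\langle a\rangle\cong\Z$. They have the same $q$th power, so $y=a^j$.
\end{proof}

Next we see where a commensuration with $B$ can send an element.

\begin{lemma}\label{transfer}
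Let $G$ be abstractly commensurable with $B$, and let $x\in G$ have
infinite order and be conjugate to $x^{n^2}$. Then there are an
integer $r\geq1$ prime to $n$, a subgroup $H<G$ containing all
conjugates of $x^r$, and an isomorphism $\phi$ from $H$ onto a normal
subgroup of $B$, such that
\[ \phi(x^r)=\alpha^j \qquad\text{with}\quad k\mid j
   \quad\text{and}\quad kn\nmid j. \]
\end{lemma}

\begin{proof}
Let $B_0$ be the kernel of the homomorphism $B\to\Z/k\Z$ given by
$\alpha\mapsto1$, $\tau\mapsto0$. Take an isomorphism $\phi$ from a
finite index subgroup $H<G$ onto a finite index subgroup of $B$. After
shrinking $H$ we may assume that $\phi(H)$ is normal in $B$ and
contained in $B_0$. Let $K<H$ be a normal subgroup of finite index in
$G$, and let $r$ be the order of $x$ in $G/K$. Then $H$ contains all
conjugates of $x^r$. Since $x^{n^2}$ also has order $r$ in $G/K$, we
have $\gcd(r,n)=1$.

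Write $gxg^{-1}=x^{n^2}$. Some positive power of $g$ lies in $H$, and
it conjugates $x^r$ to a proper power of itself. So $\phi(x^r)$ is
elliptic, conjugate to $\alpha^j$ for some $j\neq0$. Choose $|j|$
minimal. Then $kn\nmid j$, since otherwise
$\tau^{-1}\alpha^j\tau=\alpha^{j/n}$. Also $k\mid j$, since
$\alpha^j\in B_0$. Now compose $\phi$ with an inner automorphism of
$B$ to get $\phi(x^r)=\alpha^j$.
\end{proof}

\begin{proposition}\label{obstruction}
Let $G$ be a group, and let $x\in G$ have infinite order and be
conjugate to $x^{n^2}$. Suppose that $x^r$ is the only $n$th root of
$x^{rn}$, for every $r\geq1$ prime to $n$. Then $G$ is not abstractly
commensurable with $B$.
\end{proposition}

\begin{proof}
Otherwise, take $H$, $\phi$ and $j$ from Lemma \ref{transfer}. Then
$\alpha^j$ is the only $n$th root of $\alpha^{jn}$ in the normal
subgroup $\phi(H)$. The element $g=\tau\alpha\tau^{-1}$ commutes with
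$\tau\alpha^j\tau^{-1}=\alpha^{jn}$, so
\[ g\alpha^jg^{-1} \ = \
   \tau\,\alpha\,\tau^{-1}\alpha^j\,\tau\,\alpha^{-1}\tau^{-1} \]
is also such a root. This word has no pinch, as $k>1$ and $kn\nmid j$.
By Britton's lemma it is not equal to $\alpha^j$, a contradiction.
\end{proof}

\begin{example}
In $BS(4,16)=\langle\, a,t\mid ta^4t^{-1}=a^{16}\,\rangle$ the element
$a^{8r}$ has only one square root when $r$ is odd, by Lemma
\ref{root}. Taking $x=a^4$ and $k=n=2$, we find that $BS(4,16)$ and
$BS(2,4)$ are incommensurable. This is the fact quoted in \cite{DK}.
\end{example}

\section{The main examples}\label{mainsec}

Let $G_1=\pi_1(Y(\gamma,\gamma))$, a subgroup of index two in $B$, and
let
\[ G_2 \ = \ G(k) \ = \ \langle\, a,t,s_1,\dotsc,s_{k-1} \mid
   ta^kt^{-1}=a^{kn^2}, \ s_ia^ns_i^{-1}=a^n \,\rangle. \]
These are the groups of the same names in \cite[Section 6]{Forester}.
Both are torsion-free uniform lattices in $\Aut(X_{k,kn})$, by Section
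\ref{complexsec}.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $L=\lcm(k,n)$ and $x=a^L\in G_2$, so that $txt^{-1}=x^{n^2}$. Let
$r\geq1$ be prime to $n$. Since $\gcd(k,n)>1$, the number
$kn=L\gcd(k,n)$ does not divide $Lr$; equivalently, $kn^2\nmid Lrn$.
By Lemma \ref{root}, with $(d,e,N,q)=(k,n,n^2,n)$ and $j=Lr$, the only
$n$th root of $x^{rn}$ is $x^r$. Proposition \ref{obstruction} now
shows that $G_2$ is not abstractly commensurable with $B$, and hence
not with $G_1$.
\end{proof}

\section{Further cases}\label{furthersec}

Theorem \ref{main2} follows from Corollary \ref{lattices} and the next
two propositions. The lattices are those of
\cite[Section 7]{Forester}.

\subsection{The lattice $G_3$}
Suppose $n=pq$ with $p,q>1$ and $p<k$. Let $G_3=G(1,\dotsc,1,p)$, with
$k-p$ ones.

\begin{proposition}
The groups $G_3$ and $B$ are abstractly incommensurable.
\end{proposition}

\begin{proof}
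Replace the last generator $t_l$ by $w=t_1^{-1}t_l$, so that its
relation becomes $wa^pw^{-1}=a^p$. Suppose the groups are
commensurable, and apply Lemma \ref{transfer} with $x=a$. As
$p\nmid r$ and $n\nmid rp$, Britton's lemma gives
\[ wa^rw^{-1}\neq a^r \qquad\text{and}\qquad
   s_1a^{rp}s_1^{-1}\neq a^{rp}. \]
The first two elements are $p$th roots of $a^{rp}$, the last two are
$q$th roots of $a^{rn}$, and all four lie in $H$. Hence in $B$ the
element $\alpha^{jp}$ has two distinct $p$th roots, and $\alpha^{jn}$
has two distinct $q$th roots.

Lemma \ref{root} applies to $B$, with $(d,e,N)=(k,1,n)$ and $m=0$. The
two $p$th roots force $kn\mid jp$, so $j/q$ is a multiple of $k$.
Since $kn\nmid j$, the lemma then says that $\alpha^{j/q}$ is the only
$q$th root of $\alpha^j$. But $\alpha^j$ is conjugate to
$\alpha^{jn}$, a contradiction.
\end{proof}

\subsection{The lattice $G_4$}
Suppose $n$ divides $k-1$, and let $G_4=G(1,n,\dotsc,n)$.

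\begin{proposition}
The groups $G_4$ and $B$ are abstractly incommensurable.
\end{proposition}

\begin{proof}
Put $t=t_1$ and $b=a^n$. For $h>1$ the relation for $t_h$ says that
$t^{-1}t_h$ commutes with $b$, so we replace $t_h$ by this element and
list it among the $s_i$. Eliminating $a=t^{-1}b^nt$ gives
\[ G_4 \ = \ \langle\, b,t,s_1,\dotsc,s_m \mid tbt^{-1}=b^{n^2}, \
   s_ibs_i^{-1}=b \,\rangle. \]
If $r$ is prime to $n$ then $n^2\nmid rn$, so $b^r$ is the only $n$th
root of $b^{rn}$ by Lemma \ref{root}. Apply Proposition
\ref{obstruction} with $x=b$.
\end{proof}

\section{Cayley graphs}

Forester also showed that his lattices have a Cayley graph in common
\cite[Section 8]{Forester}. This can be read off from Section
\ref{complexsec}.

\begin{proposition}
There is a locally finite graph which, as an unlabeled graph, is a
Cayley graph of every group $\pi_1(Y(\sigma,\rho))$.
\end{proposition}

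\begin{proof}
In the proof of Proposition \ref{cover}, the map $\widehat Y\to P$
does not depend on $\sigma$ or $\rho$. So it labels the edges of
$X_{k,kn}$ by $a,b,s,t$ in a way that all the groups preserve. Form a
graph $\Delta$ on the vertices above $v$, joining two of them when
they are the ends of a path labeled $a$ or $st$. It is locally finite.
It is connected, because the loops $a$ and $s_it_h$ generate
$\pi_1(Y(\id,\id),v)$. Each group acts on $\Delta$ freely and
transitively on the vertices, so $\Delta$ is a Cayley graph for each.
\end{proof}

\section{Questions}\label{questionsec}

By \cite{Verma}, $\Aut(X_{k,kn})$ has incommensurable torsion-free
lattices exactly when $n$ has a prime factor that is at most $k$.
Theorems \ref{main1} and \ref{main2} account for all such pairs,
except those where $n$ is a prime less than $k$ and
$k\not\equiv0,1 \pmod n$.

\begin{question}
Can lattices in these last cases also be told apart by the roots of
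the powers of a single element?
\end{question}

\end{document}
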